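\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cM{\mathcal M}
\def\cA{\mathcal A}
\def\fm{\mathfrak m}
\def\one{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Boundedness and global existence for arbitrarily large signal-dependent sensitivity in parabolic--elliptic chemotaxis models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for
\[
u_t=\Delta u-\chi_0\nabla\cdot\Big(\frac{u}{(1+v)^\beta}\nabla v\Big)+au-bu^{1+\alpha},
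\qquad 0=\Delta v-\mu v+\nu u^\gamma
\]
in a smooth bounded domain of $\R^N$. For $\beta\ge1$, Chen, Ruau and Shen proved boundedness when $\chi_0<2(2\beta-1)/\max\{2,\gamma N\}$. We show that for $\beta>1$ and $\gamma\ge1$ all positive solutions are global and bounded, for every $\chi_0$ and $N$, even when $a=b=0$. This fails for $\beta=1$. Under critical logistic damping, $\alpha=\gamma\le1$, the same conclusion holds for all $\beta>0$ and $a,b>0$. In particular, we show that quadratic damping of any strength prevents finite-time blow-up for the sensitivity $\chi_0/v$ in every dimension. The proofs rest on a scale-invariant bound for the local mass and a Liouville theorem for ancient solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\Omega\subset\R^N$, $N\ge1$, be a smooth, bounded, connected domain. We consider
\begin{equation}\label{main}
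\begin{cases}
u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v)+au-bu^{1+\alpha},&x\in\Omega,\\
0=\Delta v-\mu v+\nu u^\gamma,&x\in\Omega,\\
\partial_nu=\partial_nv=0,&x\in\partial\Omega,
\end{cases}
\end{equation}
where $\alpha,\gamma,\mu,\nu>0$ and either $a=b=0$ or $a,b>0$. The cells, of density $u$, produce a signal $v$ and follow its gradient. The main example of a sensitivity is
\begin{equation}\label{chi}
\chi(v)=\chi_0(1+v)^{-\beta},\qquad\chi_0\in\R,\quad\beta>0.
\end{equation}
We ask whether the decay of $\chi$ excludes blow-up however large $\chi_0$ is.

For $N=2$, $\gamma=1$ and $a=b=0$, Fujie and Senba \cite{FS} showed that it does. For $N\ge3$, the boundedness results known to us restrict the size of $\chi_0$. Fujie, Winkler and Yokota \cite{FWY15} treated $\chi(v)\le\chi_0v^{-\beta}$, $\beta\ge1$, under a smallness condition, which reads $\chi_0<2/N$ for $\beta=1$. The closest work is that of Chen, Ruau and Shen \cite{CRS1}. Their Theorem 1.2(2) gives boundedness for \eqref{main}--\eqref{chi} when
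\begin{equation}\label{small}
\beta\ge1\quad\text{and}\quad\chi_0<\frac{2(2\beta-1)}{\max\{2,\gamma N\}}.
\end{equation}
Its sequels \cite{CRS2,CRS3} concern stabilization and bifurcation. In the other direction, Nagai and Senba \cite{NS} found blow-up for $\chi(v)=\chi_0/v$ when $N\ge3$ and $\chi_0>2N/(N-2)$.

When $a,b>0$, the critical damping exponent is $\alpha=\gamma$. By \cite[Theorem 1.3]{CRS1}, solutions are bounded if $\alpha>\gamma$. They are also bounded if $\alpha=\gamma$, provided that $N\gamma\le2$ or that $\chi_0$ is small relative to $b$; for constant $\chi$ this goes back to \cite{TW}. For $\chi(v)=\chi_0/v$ and $\alpha=\gamma=1$, global existence is known for $N=2$ \cite{FWY14}, and in all dimensions if $a$ is large and the initial density is not small \cite{KS}. Both \cite{KS} and \cite{CRS1} list the general case as open. For $\chi_0v^{-\beta}$ with $\beta<1$ and $N\ge3$, the known results require large $b$; see \cite{LK} and the recent account in \cite{CLZ}.

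The aim of this paper is to remove these size conditions.

\subsection{Definitions and notation}

A \emph{positive classical solution} on $[0,T)$, $T\le\infty$, is a solution of \eqref{main} with $u>0$ and $u\in C([0,T)\times\overline\Omega)\cap C^{1,2}((0,T)\times\overline\Omega)$. For \eqref{chi}, every positive $u_0\in C(\overline\Omega)$ generates a unique such solution on a maximal interval $[0,T_{\max})$, and $u$ is unbounded if $T_{\max}<\infty$ \cite[Proposition 1.1]{CRS1}. Integrating the first equation shows that $\int_\Omega u$ stays bounded.

We write $F=\chi(v)\nabla v$ for the drift, $z=(t,x)$, and $Q_r(z)=(t-r^2,t]\times B_r(x)$. Centers at the origin are omitted. Functions on $\Omega$ are extended by zero. The mean of $f$ over $B_r(x)$ is $\av f_r(x)$, and
\[
\cM_\rho f=\sup_{r\le\rho}\av{|f|}_r,\qquad\cM=\cM_\infty .
\]
To a density $u$ we associate
\[
M_r=r^{2/\gamma}\av u_r,\qquad I^R=\int_0^Rr\av{u^\gamma}_r\,dr,\qquad
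g=\sup_{r>0}\min\big\{\av{u^\gamma}_r^{1/\gamma},\,r^{-2/\gamma}\big\}.
\]
These are a normalized local mass, a substitute for the signal, and a capped maximal function. The definition of $g$ gives
\begin{equation}\label{g}
g^\gamma\le\max\{\cM_\rho(u^\gamma),\rho^{-2}\}\ \text{ for all }\rho>0,\qquad
\cM_\rho(u^\gamma)\le g^\gamma\ \text{ for }\rho=\tfrac12g^{-\gamma/2}.
\end{equation}
We shall use the scaling
\begin{equation}\label{scale}
u\mapsto\lambda^{2/\gamma}u(t_0+\lambda^2t,x_0+\lambda x),\qquad F\mapsto\lambda F(t_0+\lambda^2t,x_0+\lambda x).
\end{equation}
It preserves $M_r$ and $I^R$, up to dividing the radii by $\lambda$, and it acts on $g$ as on $u$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Statements of the main results}

The first theorem removes the bound on $\chi_0$ from \eqref{small}.

\begin{theorem}[Rapidly decaying sensitivity]\label{T1}
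Let $\chi$ be given by \eqref{chi} with $\beta>1$, and let $\gamma\ge1$. For every $N\ge1$, $\chi_0\in\R$ and positive $u_0\in C(\overline\Omega)$, we have $T_{\max}=\infty$ and $\sup_{t>0}\|u(t)\|_\infty<\infty$.
\end{theorem}

The second theorem removes the bound on $\chi_0$ from the critical logistic case.

\begin{theorem}[Critical logistic source]\label{T2}
Let $\chi$ be given by \eqref{chi} with $\beta>0$. Let $a,b>0$ and $\alpha=\gamma\le1$. Then the conclusion of Theorem \ref{T1} holds for every $N\ge1$ and $\chi_0\in\R$.
\end{theorem}

Both follow from an a priori estimate that needs neither a sign nor monotonicity of $\chi$.

\begin{theorem}[General sensitivity]\label{T3}
Let $\chi\in C^1([0,\infty))$, and assume one of the following:
\begin{itemize}
\item[\rm(H1)] $v\chi(v)\to0$ as $v\to\infty$, $\gamma\ge1$, and either $b=0$ or $\alpha\le\gamma$;
\item[\rm(H2)] $\chi(v)\to0$ as $v\to\infty$, $b>0$, and $\alpha=\gamma\le1$.
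\end{itemize}
Then $u$ is bounded for every positive classical solution of \eqref{main} on $[0,T)$, $T\le\infty$.
\end{theorem}

\begin{corollary}[Singular sensitivity]\label{Cor}
Let $\chi(v)=\chi_0v^{-\beta}$, $\chi_0\in\R$. A positive classical solution on $[0,T)$ satisfies $\sup u<\infty$ and $\inf v>0$ in each of these cases:
\begin{itemize}
\item[\rm(1)] $\beta>1$, $\gamma\ge1$, $a=b=0$ and $T\le\infty$;
\item[\rm(2)] $0<\beta\le1$, $\alpha=\gamma=1$, $a,b>0$ and $T<\infty$.
\end{itemize}
\end{corollary}

For $\beta=1$, a solution can cease to exist in finite time only if $\sup u=\infty$ or $\inf v=0$ \cite[Proposition 1.1]{KS}. Thus case (2) settles the open problem mentioned above, for constant coefficients.

The hypothesis $\beta>1$ in Theorem \ref{T1} cannot be relaxed to $\beta\ge1$, as an adaptation of the moment argument of \cite{NS} shows.

\begin{proposition}\label{Pblow}
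Let $\Omega$ be a ball, $N\ge3$, $\beta=\gamma=1$, $a=b=0$ and $\chi_0>2N/(N-2)$. Then \eqref{main}--\eqref{chi} has positive classical solutions with $T_{\max}<\infty$.
\end{proposition}

\subsection{Remarks}

\begin{remark}[Scope]
The model in \cite{CRS1} has a mobility $u^m$, and we treat only $m=1$. We do not cover $\gamma<1$ in Theorem \ref{T1}, or $\gamma>1$ with $\beta\le1$ in Theorem \ref{T2}. We do not determine the optimal $\chi_0$ for $\beta=1$ and $a=b=0$. Our bounds come from compactness and are not explicit. Some decay of $\chi$ appears necessary in Theorem \ref{T2}, since for constant $\chi$ and weak quadratic damping, blow-up occurs in closely related systems \cite{Fu,Wa}.
\end{remark}

\begin{remark}[Idea of the proof]
Where $v$ is large the drift is weak, so the difficulty is to exclude concentration at moderate values of $v$. We show that a singularity must be preceded by concentration at many larger scales, and that each of these leaves behind enough mass to raise $v$ by a fixed amount. The obstacle is that very small aggregates could transport mass very fast. Critical damping controls this flux directly. Without damping, we control it by a concave functional whose truncation level varies in space and time (Lemma \ref{Lweight}), applied to an ancient solution with the largest possible background signal.
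\end{remark}

\begin{remark}[Sources of the techniques]
The reduction to a Liouville theorem follows Gidas and Spruck \cite{GS}, and the use of an extremal counterexample is in the spirit of \cite{KM}. The point selection in Lemma \ref{Lext} is a variant of the doubling argument of \cite{PQS}. Lemma \ref{Lpers} is the logarithmic argument of Nash and Moser \cite{Na,Mo}. The splitting in Lemma \ref{Lv} is Hedberg's \cite{He}, the division in Step 2 of Subsection \ref{SSH1} is from \cite{FGT}, and the proof of \eqref{c} is modeled on \cite{Di}. Small-mass regularity criteria were used for decaying sensitivities in two dimensions in \cite{FS}, and recently for the signal consumption model in all dimensions by Shi, Wang and Yang \cite{SWY}.
\end{remark}

Section \ref{S2} contains preliminary estimates, and Section \ref{S3} bounds $M_r$. The Liouville theorem is proved in Section \ref{S4} with damping and in Section \ref{S5} without it. The main results are derived in Section \ref{S6}.

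\section{Preliminaries}\label{S2}

\subsection{Standard tools}

Put $D=2\operatorname{diam}\Omega$. We use the following classical facts; (P1) and the heat kernel bounds in (P2) are collected in \cite[Lemmas 2.1 and 2.2]{SWY}.
\begin{itemize}
\item[(P1)] For $x_0\in\overline\Omega$ and $r\le r_\Omega$ there is a smooth \emph{cutoff at scale $r$}: $0\le\zeta\le1$, $\zeta=1$ on $B_r(x_0)$, $\zeta=0$ outside $B_{2r}(x_0)$, $\partial_n\zeta=0$ on $\partial\Omega$, and $r|\nabla\zeta|+r^2|D^2\zeta|\le C$. Sobolev constants are uniform on the dilated domains $\Omega/r$.
\item[(P2)] For $s\le D^2$, the Neumann heat kernel satisfies $\mathcal K+\sqrt s\,|\nabla\mathcal K|\le Cs^{-N/2}e^{-|x-y|^2/(Cs)}$, and $\mathcal K\ge cs^{-N/2}$ if $|x-y|^2\le s$. The Neumann Green function of $\mu-\Delta$ has gradient at most $C|x-y|^{1-N}$.
\item[(P3)] Bounded weak solutions of $u_t=\Delta u-\nabla\cdot(uF)+c(t,x)u$, with $F$ and $c(t,x)$ bounded, satisfy local H\"older and energy estimates, also up to a no-flux boundary. Nonnegative solutions satisfy Harnack's inequality \cite{Li}.
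\item[(P4)] The operator $\cM$ is of weak type $(1,1)$. It is bounded on $L^r((1+|x|^2)^{-\sigma/2}dx)$ for $r>1$ and $0\le\sigma<N$ \cite{St}.
\end{itemize}

\subsection{Estimates for $v$ and $\nabla v$}

\begin{lemma}\label{Lv}
Let $(u,v)$ be a positive classical solution of \eqref{main}. For all $\rho>0$ and $\psi\in H^1(\Omega)$,
\begin{gather}
v\ge cI^D,\qquad|\nabla v|\le C\Big(\rho\,\cM_\rho(u^\gamma)+\rho^{-1}\min\Big\{I^D,\ \sup_{r\le D}r^2\av{u^\gamma}_r\Big\}\Big),\label{pot}\\
\int_\Omega\psi^2|\nabla\log(1+v)|^2\le4\int_\Omega|\nabla\psi|^2+2\mu\int_\Omega\psi^2.\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
Since $v=\nu\int_0^\infty e^{-\mu s}e^{s\Delta}u^\gamma\,ds$, (P2) gives $v\ge cI^D$ and $|\nabla v|\le C\int_0^D\av{u^\gamma}_r\,dr$. Splitting this integral at $r=\rho$ proves \eqref{pot}. For \eqref{hardy}, test $-\Delta v+\mu v\ge0$ with $\psi^2/(1+v)$ and use Young's inequality.
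\end{proof}

\subsection{The local mass under critical damping}

\begin{lemma}\label{Ldamp}
Let $b>0$, and let $u\ge0$ solve $u_t=\Delta u-\nabla\cdot(uF)+au-bu^{1+\gamma}$, either in $\Omega$ with no flux, or in $\R^N$ with $a=0$. Suppose that for some $\Theta\ge1$,
\[
|F|\le C_0\big(\rho\,\cM_\rho(u^\gamma)+\Theta/\rho\big)\quad\text{for all }\rho>0 .
\]
If $\zeta$ is a cutoff at scale $r$ and $j=2+2/\gamma$, then, with $C$ independent of $\Theta$ and $r$,
\[
\frac d{dt}\int u\zeta^j+\frac b2\int u^{1+\gamma}\zeta^j\le\frac{C\Theta}{r^2}\int u\zeta^{j-2}.
\]
\end{lemma}

\begin{proof}
Test with $\zeta^j$. Only the term $\int uF\cdot\nabla\zeta^j$ needs attention. At $x$ choose $\rho=\sigma r\zeta(x)$, with $\sigma$ so small that $\zeta\ge\zeta(x)/2$ on $B_\rho(x)$. The term is then at most
\[
C\sigma\int u\zeta^{\frac j{1+\gamma}}\,\cM\big(u^\gamma\zeta^{\frac{j\gamma}{1+\gamma}}\big)+\frac{C\Theta}{\sigma r^2}\int u\zeta^{j-2}.
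\]
By H\"older's inequality and (P4), the first integral is at most $C\int u^{1+\gamma}\zeta^j$. It is absorbed for small $\sigma$.
\end{proof}

\section{A scale-invariant bound for the local mass}\label{S3}

\begin{proposition}\label{PMorrey}
Under the hypotheses of Theorem \ref{T3}, $M_r(t,x)$ is bounded for $0\le t<T$, $x\in\overline\Omega$ and $r\le D$. Moreover,
\begin{equation}\label{drift}
|F|\le\omega(I^D)\,g^{\gamma/2}
\end{equation}
for some continuous nonincreasing function $\omega$ on $[0,\infty]$ that is finite and has $\omega(\infty)=0$.
\end{proposition}

For $T'<T$, let $A=A(T')$ be the supremum of $M_r$ over $t\le T'$, $x\in\overline\Omega$ and $r\le D$. It is finite, and we must bound it independently of $T'$.

\subsection{Proof under (H2)}

Since $\gamma\le1$, Jensen's inequality gives $r^2\av{u^\gamma}_r\le A^\gamma$. Let $\bar\chi(s)=\sup_{v\ge cs}|\chi(v)|$, with $c$ from \eqref{pot}. Lemma \ref{Ldamp} applies on $[0,T']$ with
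\[
\Theta=1+\sup_{s\ge0}\bar\chi(s)\min\{s,A^\gamma\},
\]
and $\Theta=o(A^\gamma)$ as $A\to\infty$. Put $y=\int u\zeta^j$ and $y_1=\int u\zeta^{j-2}\ge y$. As $(j-2)(1+\gamma)=j$, H\"older's inequality yields
\[
y'\le C\Theta r^{-2}y_1-cr^{-N\gamma}y_1^{1+\gamma}.
\]
Hence $y\le\max\{y(0),\,C\Theta^{1/\gamma}r^{N-2/\gamma}\}$ for $r\le r_\Omega$. Larger radii are controlled by the total mass. Therefore $A\le C+C\Theta^{1/\gamma}$, which bounds $A$.

Taking $\rho=\frac12g^{-\gamma/2}$ in \eqref{pot} now gives $|F|\le C\bar\chi(I^D)g^{\gamma/2}$, and \eqref{drift} follows.

\subsection{Proof under (H1)}\label{SSH1}

The same choice of $\rho$ gives $|F|\le C(1+v)|\chi(v)|g^{\gamma/2}$. Since $v\ge cI^D$, this proves \eqref{drift}.

Suppose that $A$ can be arbitrarily large, and choose $t_0\le T'$, $x_0$, $r_0$ with $M_{r_0}(t_0,x_0)\ge A/2$. As $A\to\infty$, $t_0$ stays away from $0$. The mass bound gives $A\le Cr_0^{2/\gamma-N}$, so $N\gamma>2$ and $r_0\to0$.

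Let $\theta\in(0,1)$ be a small number, to be fixed independently of $A$. Put $r=r_0/\theta$ and
\[
U(t,x)=A^{-1}r^{2/\gamma}u(t_0+r^2t,x_0+rx),\qquad-1\le t\le0.
\]
We keep the names $F$ and $v$ in the new variables, with $F$ scaled as in \eqref{scale}. Then $\int_{B_4}U(t)\le C$ and $\av{U(0)}_\theta(0)\ge\frac12\theta^{-2/\gamma}$.

\medskip\noindent\textbf{Step 1. A time interval on which the signal is large.}
Let $\varphi(t,x)=\mathcal K(\theta^2-t,0,x)$, where $\mathcal K$ now refers to the dilated domain. Let $\zeta$ be a cutoff at scale $1$ centered at $0$, and put $J(t)=\int U\varphi\zeta$. By (P2), $J(0)\ge c\theta^{-2/\gamma}$ and $J(-1)\le C_1$, with $c$ and $C_1$ independent of $\theta$.

For small $\theta$ we have $J(0)>C_1$. Let $t_1\in[-1,0)$ be the last time at which $J\le C_1$. On $[t_1,0]$ we have $\int_{B_2}U\ge c\theta^N$. By Jensen's inequality ($\gamma\ge1$) and \eqref{pot}, $v\ge c_\theta A^\gamma$ on $[t_1,0]\times B_4$. On this set, therefore,
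\[
|F|\le\varepsilon|\nabla\log(1+v)|,\qquad\text{where }\varepsilon\to0\text{ as }A\to\infty\text{ for fixed }\theta.
\]

\medskip\noindent\textbf{Step 2. The flux is small on this interval.}
Let $P=1+\frac1{4N}$, let $\xi$ be a cutoff at scale $2$, and put
\[
\Psi=U^{P/2}\xi^2,\qquad y=\int\Psi^2,\qquad X=\|\Psi\|_{H^1}^2.
\]
By \eqref{hardy}, $\int\Psi^2|F|^2\le C\varepsilon^2X$. Testing with $U^{P-1}\xi^4$ thus gives $y'+cX\le C\int U^P\xi^2$ for small $\varepsilon$.

Let $e=1+2/N$ and $\sigma=(P-1)/(Pe-1)$, so that $e\sigma\le3/8$. By the H\"older and Sobolev inequalities,
\[
y\le\int U^P\xi^2\le\Big(\int\Psi^{2e}\Big)^{\sigma}\Big(\int_{B_4}U\Big)^{1-\sigma}\le C(1+X)^{3/8}.
\]
Hence $y'+cX\le C$ and $(1+y)^{4/3}\le C(1+X)^{1/2}$. Dividing the first inequality by $(1+y)^{4/3}$ and integrating, we get $\int_{t_1}^0X^{1/2}\le C$. Since $2-P<1$,
\[
\int_{t_1}^0\!\int_{B_2}U|F|\le\int_{t_1}^0\Big(\int\Psi^2|F|^2\Big)^{1/2}\Big(\int_{B_2}U^{2-P}\Big)^{1/2}\le C\varepsilon .
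\]

\medskip\noindent\textbf{Step 3. Conclusion.}
We have
\[
J'\le\int U(\varphi\Delta\zeta+2\nabla\varphi\cdot\nabla\zeta)+\int UF\cdot\nabla(\varphi\zeta)+ar^2J .
\]
The first integrand vanishes on $B_1$, so its integral is bounded independently of $\theta$. Integration over $(t_1,0)$ gives $c\theta^{-2/\gamma}\le C+C_\theta(\varepsilon+r^2)$. This is false if we first fix $\theta$ small and then let $A\to\infty$. Proposition \ref{PMorrey} is proved. \qed

\section{Ancient solutions and the damped Liouville theorem}\label{S4}

Fix $\gamma>0$, $A\ge1$, $\kappa\ge1$, $b_*\ge0$, and a function $\omega$ as in Proposition \ref{PMorrey}. In this section and the next, unspecified constants depend only on these data and on $N$. The quantities $M_r$, $I^R$ and $g$ are now formed from $U$.

\begin{definition}
For $\ell\in[0,\infty]$, let $\cA_\ell$ be the set of pairs $(U,F)$ on $(-\infty,0]\times\R^N$ such that $U$ is bounded, continuous and positive, $\nabla U\in L^2_{\rm loc}$, and:
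\begin{itemize}
\item[\rm(A1)] $U_t=\Delta U-\nabla\cdot(UF)-b_*U^{1+\gamma}$ in the weak sense;
\item[\rm(A2)] $M_r\le A$ everywhere, for all $r>0$;
\item[\rm(A3)] $|F|\le\omega(\ell+I^\infty)\,g^{\gamma/2}$ almost everywhere;
\item[\rm(A4)] if $b_*=0$, then $\int|F|^2\psi^2\le\kappa\int|\nabla\psi|^2$ for a.e.\ $t$ and all $\psi\in H^1(\R^N)$.
\end{itemize}
\end{definition}

The number $\ell$ represents a background signal produced at infinitely large scales.

\begin{theorem}[Liouville theorem]\label{TL}
If $b_*>0$ or $\gamma\ge1$, then $\cA_0$ is empty.
\end{theorem}

The classes $\cA_\ell$ decrease with $\ell$ and are invariant under \eqref{scale} with $t_0\le0$. By \eqref{g}, $F$ is bounded, and
\begin{equation}\label{loc}
|F|^2\le C\cM(U^\gamma\one_{B_{R+L}})+CL^{-2}\quad\text{on }B_R,\qquad R,L>0.
\end{equation}
A nonnegative $U\not\equiv0$ with the other listed properties is automatically positive, by Harnack's inequality and uniqueness of bounded solutions. Also,
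\begin{equation}\label{noheat}
\text{no member of $\cA_0$ has $F=0$.}
\end{equation}
Otherwise comparison with the heat equation and (A2) would give $U(0,0)\le CR^{-2/\gamma}$ for every $R$.

We set
\[
q=1-\frac1{2N},\qquad\fm(r)=\sup_{\rho\ge r}\ \sup_{-\rho^2\le t\le0}M_\rho(t,0).
\]
The function $\fm$ is nonincreasing and at most $A$.

\subsection{Three technical lemmas}

\begin{lemma}[Compactness]\label{Lcomp}
Let $(U_n,F_n)\in\cA_0$ with $U_n(0,0)=1$. Let $R_n\to\infty$ and $\ell_n\to\ell\in[0,\infty]$, and suppose that
\[
U_n\le2,\qquad|F_n|\le\omega(\ell_n+I_n^{R_n})\,g_n^{\gamma/2}\qquad\text{on }Q_{R_n}.
\]
Then $\cA_\ell$ is not empty.
\end{lemma}

\begin{proof}
The $F_n$ are locally uniformly bounded. By (P3), along a subsequence, $U_n\to U$ locally uniformly and $F_n\to F$ weakly-$*$ locally. Properties (A1), (A2) and (A4) pass to the limit, and $U(0,0)=1$. Radii above $\rho$ contribute at most $\rho^{-2/\gamma}$ to $g_n$, so $g_n\to g$ locally uniformly. Thus $|F|\le\omega(\ell+I^R)g^{\gamma/2}$ for every finite $R$. Letting $R\to\infty$ gives (A3).
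\end{proof}

If $b_*>0$, then \eqref{g} shows that Lemma \ref{Ldamp} applies with $\Theta=1$. This gives
\begin{equation}\label{damp}
\iint_{Q_r}U^{1+\gamma}\le C\,\fm(r)\,r^{N-2/\gamma}.
\end{equation}
In all cases,
\begin{equation}\label{F2}
\iint_{Q_r(z)}\big(|F|^2+b_*U^\gamma\big)\le Cr^N .
\end{equation}
This follows from (A4) if $b_*=0$, and from \eqref{damp}, \eqref{loc} and (P4) if $b_*>0$.

For $\eta\in(0,1)$, we say that $U$ \emph{$\eta$-fills} $Q_{2r}(z)$ if $|\{U\ge\eta r^{-2/\gamma}\}\cap Q_{2r}(z)|\ge\eta r^{N+2}$.

\begin{lemma}[Persistence]\label{Lpers}
Let $(U,F)\in\cA_0$, and suppose that $U$ $\eta$-fills $Q_{2r}(t_1,x)$. Then
\[
M_{3r}(t,x)\ge c_\eta,\qquad r^2\av{U^\gamma(t)}_{3r}(x)\ge c_\eta\qquad\text{for }t_1\le t\le\min\{t_1+r^2,0\}.
\]
\end{lemma}

\begin{proof}
We may assume $r=1$ and $x=0$. Let $\zeta$ be a radially nonincreasing cutoff that equals $1$ on $B_2$ and is supported in $B_3$. Let $W(t)$ be the mean of $\log U(t)$ with weight $\zeta^2$. Testing with $\zeta^2/U$ and using the weighted Poincar\'e inequality, we get
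\[
W'\ge c\int\zeta^2|\log U-W|^2-f,\qquad f=C\int_{B_3}(1+|F|^2+b_*U^\gamma).
\]
By \eqref{F2}, the integral of $f$ over the time interval in question is at most $C$. The function $y(t)=W(t)+\int_{t_1-4}^tf$ is nondecreasing, and $y\ge W$.

Suppose that $y(t_1)\le2\log\eta$. On $(t_1-4,t_1)$ we then have $\log\eta-W\ge|y|/2$, and so
\[
(1/|y|)'=y'/y^2\ge c\,|\{U(t)\ge\eta\}\cap B_2|.
\]
Integration gives $1/|y(t_1)|\ge c\eta$. Hence $y(t_1)\ge-C_\eta$ in every case, and $W\ge-C_\eta$ at the stated times. Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}[Concentration at large scales]\label{Lsmall}
Let $(U,F)\in\cA_0$ satisfy
\begin{equation}\label{key}
\iint_{Q_r}U^{q+\gamma}\le C\,\fm(r)^q\,r^{N-2q/\gamma}\quad\text{for all }r>0.
\end{equation}
Then $\lim_{r\to\infty}\fm(r)>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The flux is small compared with the mass.}
Write $\fm=\fm(1)$. By \eqref{loc}, H\"older's inequality, (P4) and \eqref{key},
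\[
\iint_{Q_2}U^q|F|^2\le C\iint_{Q_3}(U^{q+\gamma}+U^q)\le C\fm^q .
\]
For a cutoff $\zeta$ at scale $1$, testing with $U^{q-1}\zeta^2$ gives
\[
\frac d{dt}\int U^q\zeta^2\ge c\int\zeta^2|\nabla U^{q/2}|^2-C\int_{B_2}U^q(1+|F|^2+b_*U^\gamma).
\]
Hence $\iint_{Q_1}|\nabla U^{q/2}|^2\le C\fm^q$. The Gagliardo--Nirenberg inequality now yields
\[
\iint_{Q_1}U^{q+2/N}\le C\sup_{-1\le t\le0}\Big(\int_{B_1}U\Big)^{2/N}\int_{-1}^0\|U^{q/2}\|^2_{H^1(B_1)}\le C\fm^{q+2/N}.
\]
Let $E=\{|F|>\varepsilon\}\cap Q_1$. Use \eqref{loc} with $L$ a large multiple of $1/\varepsilon$, then the weak type of $\cM$, and then \eqref{key}. This gives $|E|\le C_\varepsilon\fm^{q\gamma/(q+\gamma)}$. Since $2-q<q+2/N$, there is $\sigma>0$ with
\[
\iint_{Q_1}U|F|\le C\varepsilon\fm+\Big(\iint_{Q_1}U^q|F|^2\Big)^{1/2}\Big(\iint_EU^{2-q}\Big)^{1/2}\le(C\varepsilon+C_\varepsilon\fm^\sigma)\,\fm .
\]
By scaling and the monotonicity of $\fm(\cdot)$,
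\begin{equation}\label{flux}
\iint_{Q_\rho}U|F|\le(C\varepsilon+C_\varepsilon\fm^\sigma)\,\fm\,\rho^{N+1-2/\gamma}\quad\text{for all }\rho\ge1.
\end{equation}

\medskip\noindent\textbf{Step 2. Comparison with the heat equation.}
Let $\theta\le1/2$ and $-\theta^2\le t\le0$. Test (A1) on $(-1,t)$ with the backward Gaussian kernel that has its pole at $(t+\theta^2,0)$. On this interval its gradient is at most $C_\theta e^{-|x|^2/8}$. Summing over dyadic annuli and using \eqref{flux}, we obtain
\[
M_\theta(t,0)\le C\theta^{2/\gamma}\fm+C_\theta(C\varepsilon+C_\varepsilon\fm^\sigma)\,\fm .
\]
Choose $\theta$, then $\varepsilon$, then $\varepsilon_0$, so that the right side is at most $\fm/2$ whenever $\fm\le\varepsilon_0$.

Suppose that $\fm(r)\le\varepsilon_0$ for some $r$. Applying the last estimate at every scale $\rho\ge r$ gives $\fm(\theta r)\le\frac12\fm(r)$. But $\fm(\theta r)\ge\fm(r)>0$, a contradiction.
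\end{proof}

\subsection{Proof of Theorem \ref{TL} when $b_*>0$}

Let $(U,F)\in\cA_0$. Since $U^{q+\gamma}\le U^q+U^{1+\gamma}$, \eqref{damp} implies \eqref{key}.

We claim that $M_r(z)\ge\eta$ implies that $U$ $\eta'$-fills $Q_{2r}(z)$, with $\eta'=\eta'(\eta)$. Take $r=1$ and $z=0$. By \eqref{damp}, \eqref{loc} and (P4), $\iint_{Q_2}U|F|^2\le C$. For a cutoff $\zeta$ at scale $1$ and $-1\le t\le0$, the Cauchy--Schwarz inequality and (A2) then give
\[
\int U(0)\zeta-\int U(t)\zeta\le C|t|^{1/2}.
\]
Hence $\iint_{Q_2}U\ge c_\eta$. Together with $\iint_{Q_2}U^{1+\gamma}\le C$, this proves the claim.

By Lemma \ref{Lsmall}, there are $\eta>0$ and arbitrarily large $\rho$ such that $M_\rho(t,0)\ge\eta$ for some $t\in[-\rho^2,0]$. By the claim and Lemma \ref{Lpers}, $\rho^2\av{U^\gamma(0)}_{3\rho}(0)\ge c$ for these $\rho$. Thus $I^\infty(0,0)=\infty$. By translation, $I^\infty=\infty$ everywhere. So $F=0$ by (A3), which contradicts \eqref{noheat}. \qed

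\section{The Liouville theorem without damping}\label{S5}

In this section $b_*=0$ and $\gamma\ge1$. We assume that $\cA_0\ne\emptyset$ and derive a contradiction.

\subsection{Solutions with maximal background}

Let $\ell^*=\sup\{\ell:\cA_\ell\ne\emptyset\}$. By \eqref{scale}, each nonempty class has a member with $U\le2$ and $U(0,0)=1$. Lemma \ref{Lcomp} therefore shows that $\cA_{\ell^*}\ne\emptyset$. By \eqref{noheat}, $\ell^*<\infty$.

\begin{lemma}\label{Lext}
For each $\eta>0$ there are $\Gamma,\eta'>0$ such that, if $(U,F)\in\cA_{\ell^*}$ and $M_r(t,x)\ge\eta$, then
\begin{itemize}
\item[\rm(i)] $U(t,\cdot)\le\Gamma r^{-2/\gamma}$ on $B_{3r}(x)$;
\item[\rm(ii)] $U$ $\eta'$-fills $Q_{2r}(t,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $r=1$ and $(t,x)=(0,0)$.

(i) Suppose that $h_0=\max_{\overline B_3}U(0,\cdot)$ can be arbitrarily large. Start with $t_0=0$ and $\rho_0=3$. Given $t_j$ and $\rho_j$, put
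\[
h_j=\max_{\overline B_{\rho_j}}U(t_j,\cdot),\qquad\lambda_j=h_j^{-\gamma/2},\qquad\rho_{j+1}=\rho_j+2\lambda_j^{1/4}.
\]
If $U<2h_j$ on $[t_j-\lambda_j^{3/2},t_j]\times\overline B_{\rho_{j+1}}$, we stop and set $t_{j+1}=t_j-\lambda_j^{3/2}$. Otherwise, let $t_{j+1}$ be the latest time in this interval at which $\max_{\overline B_{\rho_{j+1}}}U\ge2h_j$, and continue. Then $h_{j+1}\ge2h_j$, so the process stops because $U$ is bounded. Also $\sum\lambda_j^{1/4}\le C\lambda_0^{1/4}$, so all $\rho_j\le4$ when $h_0$ is large.

On $(t_{j+1},t_j)\times B_{\rho_j+\lambda_j^{1/4}}$, \eqref{g} gives $|F|\le C/\lambda_j$. Test (A1) with a cutoff that equals $1$ on $B_{\rho_j}$ and is supported in $B_{\rho_j+\lambda_j^{1/4}}$. By (A2), for $t_{j+1}\le t\le t_j$,
\[
\int_{B_{\rho_{j+1}}}U(t)\ge\int_{B_{\rho_j}}U(t_j)-C\lambda_j^{3/2}\big(\lambda_j^{-1/2}+\lambda_j^{-5/4}\big)\ge\int_{B_{\rho_j}}U(t_j)-C\lambda_j^{1/4}.
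\]
Let $j$ now be the final index. Summing these losses, we find $\int_{B_4}U(t)\ge\eta|B_1|/2$ on $[t_j-\lambda_j^{3/2},t_j]$ for large $h_0$. Since $\gamma\ge1$, Jensen's inequality gives
\[
I^\infty\ge I^8+\int_8^9r\av{U^\gamma}_r\,dr\ge I^8+c\eta^\gamma\quad\text{on }[t_j-\lambda_j^{3/2},t_j]\times B_4 .
\]
Rescale by $\lambda_j$ around a point $(t_j,x_j)$ at which $h_j$ is attained. As $h_0\to\infty$, the rescaled pairs satisfy the hypotheses of Lemma \ref{Lcomp} with $R_n=\lambda_j^{-1/4}$ and $\ell_n=\ell^*+c\eta^\gamma$. This contradicts the definition of $\ell^*$.

(ii) Let $\zeta$ be a cutoff at scale $1$. At any time when $\int U\zeta\ge\eta|B_1|/2$, part (i) with $r=2$ bounds $U$ on $B_6$. It therefore bounds $F$ on $B_2$, and hence $|\frac d{dt}\int U\zeta|$. By continuity, there is $\tau=\tau(\eta)>0$ such that $\int U\zeta\ge\eta|B_1|/2$ and $U\le C_\eta$ on $B_2$ throughout $[-\tau,0]$. This implies (ii).
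\end{proof}

\subsection{An estimate with a variable truncation level}

Put $p=1-\frac1{4N}>q$ and $s=\frac1{32N\kappa}$. Define
\[
\widehat H(u,k)=u^s\min\{u,k\}^{p-s},\qquad\Phi(u,k)=u^\gamma\widehat H(u,k),\qquad w(x)=(1+|x|^2)^{-(N-p/\gamma)/2}.
\]
Let $d(z,z')=(|x-x'|^2+|t-t'|)^{1/2}$, which is a metric.

Given $\eta,\delta\in(0,\frac14]$ and $\Lambda>0$, call $(z,r)$ an \emph{aggregate} if $r\le1$ and $M_r(z)\ge\eta$. Set
\[
\varrho(z)=\sup_{\text{aggregates }(z',r')}\Big(r'-\frac{\delta^2d(z,z')^2}{r'}\Big)_+,\qquad
k=\min\{(\Lambda\varrho)^{-2/\gamma},\ \sup U\},
\]
with $\varrho=0$ if there are no aggregates. Thus $\varrho$ is a slowly varying majorant of the radii of aggregates. More precisely, $\varrho(z)\ge r$ for each aggregate $(z,r)$, and
\begin{equation}\label{lip}
|\nabla\varrho|\le2\delta,\qquad|\partial_t\varrho^2|\le2\delta^2 .
\end{equation}

\begin{lemma}\label{Lweight}
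The constants $\eta,\Lambda,\delta$ can be chosen so that every $(U,F)\in\cA_0$ satisfies
\[
\int_{-T}^0\int_{\R^N}\Phi(U,k)\,w\le C_T\,\fm(1)^p\qquad\text{for all }T\ge1.
\]
\end{lemma}

\begin{proof}
Put $\delta_1=2\Lambda\delta$. Until the last step, constants are independent of $\eta$, $\Lambda$ and $\delta$. By \eqref{lip}, $k^{-\gamma/2}$ is $\delta_1$-Lipschitz in $x$, and
\begin{equation}\label{k}
|\nabla\log k|^2+|\partial_t\log k|\le C\delta_1^2k^\gamma .
\end{equation}
Summing over dyadic annuli shows that $\int U^pw\le C_T\,\fm(1)^p$ for $t\in[-T,0]$.

\medskip\noindent\textbf{Step 1. A concave functional.}
Let
\[
G(u,k)=\begin{cases}u^p,&u\le k,\\ k^p\big(1+\frac ps((u/k)^s-1)\big),&u\ge k,\end{cases}
\qquad H=G-uG_u,\qquad\vartheta=\frac{uH_u}H=-\frac{u^2G_{uu}}H .
\]
The function $G$ is $C^1$ with locally Lipschitz derivatives. We have $\vartheta=p$ for $u<k$. As $u/k$ increases from $1$ to $\infty$, $\vartheta$ decreases from $p(1-s)/(1-p)$ to $s$. Hence $s\le\vartheta\le4N$, and there is $K\ge1$ such that $\vartheta\le2s$ for $u>Kk$. Moreover, $G$, $H$ and $uG_u$ are comparable to $\widehat H$, and
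\[
|kG_k|+|kuG_{uk}|+|kH_k|\le CH\one_{\{u>k\}}.
\]

Evaluate these functions at $(U,k)$, and put
\[
Y=H|\nabla U|^2/U^2,\qquad E=H+\delta_1^2\Phi(U,k).
\]
Testing (A1) with $G_uw$ gives
\begin{align*}
\frac d{dt}\int Gw={}&\int\vartheta\Big(Y-HF\cdot\frac{\nabla U}U\Big)w\\
&-\int(\nabla U-UF)\cdot(G_{uk}w\nabla k+G_u\nabla w)+\int G_kk_tw .
\end{align*}
To justify this, first insert a spatial cutoff. Since $U$ and $F$ are bounded and $\int U^pw$ is bounded, the resulting identity shows that $\iint Yw<\infty$ on bounded time intervals. The cutoff can then be removed.

By \eqref{k} and $|\nabla w|\le Cw$, the last two integrands are bounded in modulus by
\[
C\big(\sqrt Y+\sqrt H|F|\big)\sqrt E\,w+CEw\le\big(\tfrac s4Y+sH|F|^2+CE\big)w .
\]
The first integrand is at least $\frac\vartheta2(Y-H|F|^2)w$. Therefore
\[
\frac d{dt}\int Gw\ge\frac14\int\vartheta Yw-2s\int H|F|^2w-2N\int_{\{U\le Kk\}}H|F|^2w-C\int Ew .
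\]
Next, $|\nabla\sqrt{Hw}|^2\le2N\vartheta Yw+CEw$. By (A4) and the choice of $s$,
\[
2s\int H|F|^2w\le\frac18\int\vartheta Yw+C\int Ew .
\]
For $L\ge1$, distinguishing the cases $g\le LU$ and $g>LU$ gives
\[
\widehat H(U,k)\,g^\gamma\le L^\gamma\Phi(U,k)+L^{-s}\Phi(g,k).
\]
Using also $|F|^2\le Cg^\gamma$, we arrive at
\begin{equation}\label{en}
\begin{aligned}
\frac d{dt}\int Gw\ge{}&\frac s8\int Yw-CL^\gamma\int_{\{U\le Kk\}}\Phi(U,k)w-CL^{-s}\int\Phi(g,k)w\\
&-C\delta_1^2\int\Phi(U,k)w-C\int U^pw .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2. Three inequalities at a fixed time.}
Set $\Lambda=2(K/4\eta)^{\gamma/2}$ and $C_2=(4A)^{\gamma/2}$, and assume $\delta_1C_2\le\frac12$. We claim that
\begin{align}
\int\Phi(U,k)w&\le C\int Yw,\label{a}\\
\int_{\{U\le Kk\}}\Phi(U,k)w&\le C\eta^\gamma\int Yw+C\int U^pw,\label{b}\\
\int\Phi(g,k)w&\le C\int\Phi(U,k)w.\label{c}
\end{align}
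For $h>0$, the function $\min\{h,k\}^{-\gamma/2}$ is $\delta_1$-Lipschitz in $x$ and at least $h^{-\gamma/2}$. Consequently,
\begin{equation}\label{cmp}
c\le\frac{\min\{h,k(y)\}}{\min\{h,k(x)\}}\le C\qquad\text{if }|x-y|\le C_2h^{-\gamma/2}.
\end{equation}

Fix $x$ and put $h=U(x)$. Suppose that $r\le C_2h^{-\gamma/2}$ and $\av U_r(x)\le h/4$. Then $U\le h/2$ on at least half of $B_r(x)$. Apply the pointwise Poincar\'e inequality to $\min\{\max\{U,h/2\},h\}$. For a.e.\ $x$ it gives
\[
h\le Cr\,\cM\big(|\nabla U|\one_{\{h/2<U<h\}\cap B_r(x)}\big)(x).
\]
By \eqref{cmp}, it follows that
\begin{equation}\label{poin}
\Phi(h,k(x))\le Cr^2h^\gamma\,\cM(\sqrt Y)(x)^2 .
\end{equation}
By (A2), the radius $r=(4A/h)^{\gamma/2}$ is always admissible. Together with (P4), this proves \eqref{a}.

If $h\le Kk(x)$, take instead $r=(4\eta/h)^{\gamma/2}$. The choice of $\Lambda$ ensures that $r>\varrho$ at this point. If $r\le1$, then $((t,x),r)$ is not an aggregate, so $\av U_r(x)\le h/4$ and \eqref{poin} applies. If $r>1$, then $h\le1$ and $\Phi(h,k)\le h^p$. This proves \eqref{b}.

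For \eqref{c}, fix $r>0$ and let $h=\min\{\av{U^\gamma}_r(x)^{1/\gamma},r^{-2/\gamma}\}$ and $e=\gamma/(\gamma+s)<1$. Then $r\le h^{-\gamma/2}$. The set $\{U^\gamma\ge h^\gamma/2\}$ contributes at least $h^\gamma/2$ to $\av{U^\gamma}_r(x)$. At points of this set in $B_r(x)$, \eqref{cmp} gives
\[
\Phi(U,k)^e=U^\gamma\min\{U,k\}^{(p-s)e}\ge c\,U^\gamma\min\{h,k(x)\}^{(p-s)e}.
\]
Averaging, we get $\Phi(h,k(x))^e\le C\cM(\Phi(U,k)^e)(x)$. Take the supremum over $r$ and apply (P4) with exponent $1/e$ to obtain \eqref{c}.

\medskip\noindent\textbf{Step 3. Choice of the constants.}
Insert \eqref{a}--\eqref{c} into \eqref{en}. Choose $L$ large, then $\eta$ small, and then $\delta$ small. This gives
\[
\frac d{dt}\int Gw\ge\frac s{16}\int Yw-C\int U^pw .
\]
Since $0\le G\le CU^p$, integration in time and \eqref{a} prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{TL} when $b_*=0$}

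From now on $\eta,\Lambda,\delta$ are fixed as in Lemma \ref{Lweight}, and $T=20/\delta^2$. Let $(U,F)\in\cA_{\ell^*}$, and put
\[
B(R)=\sup_{z,\ r\le R}\ r^{2q/\gamma-N}\iint_{Q_r(z)}U^{q+\gamma}.
\]
This is finite for every $R$, because $U$ is bounded.

\medskip\noindent\textbf{Step 1. A covering estimate.}
Let $\bar r$ be the supremum of the radii of all aggregates $(z,r)$ with $d(z,0)\le4/\delta$, or $0$ if there are none. We claim that
\begin{equation}\label{cover}
\iint_{Q_1}U^{q+\gamma}\le C\,\fm(1)^p\Big(1+B(1)\,\bar r^{\,2(p-q)/\gamma}\Big).
\end{equation}
On $\{\varrho=0\}$ we have $k=\sup U$. Since $1\le q+\gamma\le p+\gamma$, it follows that $U^{q+\gamma}\le U+\Phi(U,k)$ there. By Lemma \ref{Lweight}, this set contributes at most $C\fm(1)^p$.

Call an aggregate $(z,r)$ \emph{dominant} if $\varrho(z)\le2r$. If $\varrho(z)>0$, there is an aggregate $(z_1,r_1)$ with $d(z,z_1)<r_1/\delta$. If it is not dominant, there is an aggregate $(z_2,r_2)$ with $r_2>2r_1$ and $d(z_1,z_2)<r_2/\delta$, and so on. As radii are at most $1$, this ends at a dominant aggregate $(z^*,r^*)$ with $d(z,z^*)<2r^*/\delta$.

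By the Vitali covering lemma, there are dominant aggregates $(z_i,r_i)$ with $d(z_i,0)\le4/\delta$ such that the $d$-balls of radius $2r_i/\delta$ about $z_i$ are disjoint, while those of radius $10r_i/\delta$ cover $Q_1\cap\{\varrho>0\}$. In particular, the cylinders $Q_{2r_i}(z_i)$ are disjoint and contained in $Q_{\sqrt T}$.

On $Q_{2r_i}(z_i)$ we have $\varrho\le4r_i$, by \eqref{lip}. Also $\sup U\ge\eta r_i^{-2/\gamma}$. Hence $k\ge cr_i^{-2/\gamma}$ there. Lemmas \ref{Lext}(ii) and \ref{Lweight} give
\[
\sum_ir_i^{N-2p/\gamma}\le C\sum_i\iint_{Q_{2r_i}(z_i)}\Phi(U,k)\le C\,\fm(1)^p .
\]
The part of each enlarged ball lying in $\{t\le0\}$ is covered by a bounded number of cylinders of radius $r_i$. Therefore
\[
\iint_{Q_1\cap\{\varrho>0\}}U^{q+\gamma}\le CB(1)\sum_ir_i^{N-2q/\gamma}\le CB(1)\,\bar r^{\,2(p-q)/\gamma}\,\fm(1)^p ,
\]
which proves \eqref{cover}.

\medskip\noindent\textbf{Step 2. A bound for $B$ at all scales.}
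Fix $\varepsilon\in(0,1)$. Let $t_1$ be the first time in $[-T,0]$ at which there is an aggregate $((t_1,x),r)$ with $|x|\le4/\delta$ and $r\ge\varepsilon$. If there is none, put $t_1=0$.

For $-1<t'<t_1$, apply \eqref{cover} to the solution translated so that $t'$ becomes the final time. For this translate, $\bar r\le\varepsilon$. Letting $t'\uparrow t_1$, we obtain
\[
\iint_{Q_1\cap\{t<t_1\}}U^{q+\gamma}\le C+C\varepsilon^{2(p-q)/\gamma}B(1).
\]
If $t_1<0$, then $M_{\sqrt T}(t_1,0)\ge c_\varepsilon$. By Lemmas \ref{Lext}(ii) and \ref{Lpers}, $M_{3\sqrt T}(t,0)\ge c'_\varepsilon$ for all $t\in[t_1,0]$. Lemma \ref{Lext}(i) then gives $U\le C_\varepsilon$ on $[t_1,0]\times B_1$. Altogether,
\[
\iint_{Q_1}U^{q+\gamma}\le C_\varepsilon+C\varepsilon^{2(p-q)/\gamma}B(1).
\]
The class $\cA_{\ell^*}$ is invariant under \eqref{scale}, so $B(R)\le C_\varepsilon+C\varepsilon^{2(p-q)/\gamma}B(R)$ for every $R$. Choosing $\varepsilon$ small, we conclude that $B(R)\le C$ for all $R$.

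\medskip\noindent\textbf{Step 3. Conclusion.}
By Step 2, \eqref{cover} and scaling, \eqref{key} holds, since $\fm^p\le C\fm^q$. By Lemma \ref{Lsmall}, there are $\eta_1>0$ and arbitrarily large $\rho$ with $M_\rho(t,0)\ge\eta_1$ for some $t\in[-\rho^2,0]$. Lemmas \ref{Lext}(ii) and \ref{Lpers} give $M_{3\rho}(0,0)\ge c$. By Lemma \ref{Lext}(i), $U(0,0)\le C\rho^{-2/\gamma}$. Letting $\rho\to\infty$ contradicts $U(0,0)>0$. This completes the proof of Theorem \ref{TL}. \qed

\section{Boundedness and global existence}\label{S6}

\subsection{Proof of Theorem \ref{T3}}

Suppose that $u$ is unbounded. Choose $(t_n,x_n)$ such that
\[
h_n:=u(t_n,x_n)=\max_{[0,t_n]\times\overline\Omega}u\to\infty .
\]
The times $t_n$ stay away from $0$. Apply \eqref{scale} around $(t_n,x_n)$ with $\lambda_n=h_n^{-\gamma/2}$. The rescaled functions satisfy $U_n\le1$ for $t\le0$, $U_n(0,0)=1$, and
\[
\partial_tU_n=\Delta U_n-\nabla\cdot(U_nF_n)+a\lambda_n^2U_n-bh_n^{\alpha-\gamma}U_n^{1+\alpha},
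\]
with the no-flux boundary condition. By \eqref{drift}, the $F_n$ are uniformly bounded.

Along a subsequence, the dilated domains converge to $\R^N$ or to a half-space. By (P3), we may pass to the limit as in Lemma \ref{Lcomp}. The limit $(U,F)$ has $U(0,0)=1$. It satisfies (A1), with no flux in the half-space case, where $b_*=b$ if $\alpha=\gamma$ and $b_*=0$ otherwise. Proposition \ref{PMorrey} gives (A2) and (A3) with $\ell=0$ at points of the limit domain.

If $b_*=0$, then (H1) holds. Hence $\gamma\ge1$ and $|\chi(v)\nabla v|\le C|\nabla\log(1+v)|$. After scaling, the last term in \eqref{hardy} carries the factor $\lambda_n^2$, so (A4) holds in the limit.

In the half-space case, reflect $U$ evenly and reflect $F$ as a vector field. This preserves (A1) and (A4). Averages over balls centered in the half-space do not decrease, and they at most double. Thus (A2) and (A3) hold on $\R^N$ with $2A$ and $\omega(\cdot/2)$ in place of $A$ and $\omega$.

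In either case we have constructed a member of $\cA_0$, contrary to Theorem \ref{TL}. \qed

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

If $a,b>0$ and $\alpha>\gamma$, the conclusion of Theorem \ref{T1} is case (i) of \cite[Theorem 1.3]{CRS1}. In the remaining cases of Theorem \ref{T1}, (H1) holds. In Theorem \ref{T2}, (H2) holds. By Theorem \ref{T3}, $u$ is bounded on $[0,T_{\max})$, and hence $T_{\max}=\infty$. \qed

\subsection{Proof of Corollary \ref{Cor}}

It suffices to show that $v\ge v_0>0$. We may then modify $\chi$ on $[0,v_0]$ and apply Theorem \ref{T3}. By \eqref{pot} and Jensen's inequality, $v\ge c(\int_\Omega u)^\gamma$. Conservation of mass therefore settles case (1).

In case (2) we argue as in \cite{FWY14,KS}. Testing the second equation with $1/v$ and with $v$ gives
\[
\int_\Omega\frac{|\nabla v|^2}{v^2}\le\mu|\Omega|,\qquad\int_\Omega|\nabla v|^2\le C\int_\Omega u^2 .
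\]
Since $v^{-2\beta}\le1+v^{-2}$,
\[
\frac d{dt}\int_\Omega\log u\ge-\frac14\int_\Omega|F|^2-b\int_\Omega u\ge-C-C\int_\Omega u^2 .
\]
Integrating the first equation shows that $\int_0^T\!\int_\Omega u^2<\infty$. Thus $\int_\Omega\log u$ is bounded below, and Jensen's inequality gives $\int_\Omega u\ge c>0$ on $[0,T)$. \qed

\subsection{Proof of Proposition \ref{Pblow}}

Let $\Omega=B_R$, and let $u_0$ be radial with $\int_0^Ru_0r^{N-1}dr=1$. The solution is radial. The constants below do not depend on $u_0$. With $m(r)=\int_0^ru\rho^{N-1}d\rho$, we have
\[
r^{N-1}v_r=\mu\int_0^rv\rho^{N-1}d\rho-\nu m(r),\qquad\mu\int_0^Rv\rho^{N-1}d\rho=\nu .
\]
Hence $|r^{N-1}v_r|\le\nu$, and $v\le C$ at some radius in $(R/2,R)$. It follows that
\[
1+v\le\frac\nu{N-2}r^{2-N}+C,\qquad-r^{N-1}v_r\ge\nu m-C_1r^2 .
\]
Where $\nu m\ge C_1r^2$, these two bounds give
\begin{equation}\label{rad}
-\frac{rv_r}{1+v}\ge(N-2)m-Cr .
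\end{equation}
Moreover, $(r^{N-1}v_r/v)_r\le\mu r^{N-1}$, so $v_r\le\mu rv/N$ everywhere. Therefore \eqref{rad} also holds where $\nu m<C_1r^2$.

Put $y(t)=\int_0^Rur^{N+1}dr$. Since $\int_0^Rm\,m_r\,dr=\frac12$,
\[
y'\le2N+2\chi_0\int_0^R\frac{rv_r}{1+v}\,ur^{N-1}dr\le2N-(N-2)\chi_0+C\sqrt y .
\]
Choose a positive $u_0$ with $y(0)$ so small that the right side is negative at $t=0$. Then $y'$ stays below a negative constant. As $y>0$, this forces $T_{\max}<\infty$. \qed

\end{document}
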